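\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\def\RR{\mathbb{R}}
\def\HH{\mathcal{H}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Rectifiability of shadows]{A short proof of the rectifiability of shadow boundaries generated by convex projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The nearest point map of a convex domain sends a second, bounded convex domain at positive distance to a shadow on the boundary of the first. Indrei and Nurbekyan proved that the boundary of this shadow is finitely $(n-2)$-rectifiable if the first domain is $C^{1,1}$ and the second is strictly convex. We give a short proof which needs neither assumption. It rests on the separation theorem and on the fact that the nearest point map does not increase distances. We also give brief proofs of their other regularity theorems for shadows, and recover their application to a Monge-Amp\`ere equation.
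\end{abstract}

\maketitle

\section{Introduction}

The boundary of a shadow can be much rougher than the convex sets which produce it \cite{Ki, Z}. Estimates for its size have nevertheless found a use in the optimal partial transport problem, where they control a part of the singular set of the free boundary \cite{I, IN}. The purpose of this paper is to show that the main such estimate, the rectifiability theorem of Indrei and Nurbekyan \cite[Theorem 3.1]{IN}, follows from an elementary inequality between two rays. Throughout, $n\ge2$ and a convex domain is a nonempty open convex subset of $\RR^n$.

\subsection{Illumination shadows}
Under parallel light, the shadow boundary on a strictly convex domain is locally a continuous graph. On a uniformly convex domain it loses at most one derivative relative to the domain \cite[Theorems 2.4 \& 2.5, Remark 2.7]{IN}. These results supply the barriers in the original proof of the rectifiability theorem. Our proof makes no use of them, but we include a brief derivation in \S\ref{ill}. A reader interested only in the main theorem may turn directly to \S\ref{proj}.

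\subsection{Projection shadows}
Let $\Omega$ and $\Lambda$ be convex domains with disjoint closures, with $\Omega$ bounded, and let $P_\Lambda$ be the nearest point map onto $\overline\Lambda$. Then $P_\Lambda(\Omega)\subset\partial\Lambda$, and we write $\partial P_\Lambda(\Omega)$ for its boundary relative to $\partial\Lambda$. Indrei \cite[Proposition 4.1]{I} showed that this set is finitely $(n-2)$-rectifiable when $\Lambda$ is bounded, $C^{1,1}$, and uniformly convex. Indrei and Nurbekyan \cite[Theorem 3.1]{IN} reached the same conclusion when $\Lambda$ is $C^{1,1}$ and $\Omega$ is strictly convex. In \S\ref{proj} we prove the following two statements. The first is our main theorem and contains both of these results; the second is \cite[Theorem 3.4]{IN}.

\medskip
\begin{itemize}
\item{[Theorem \ref{main}]} If $\Omega$ and $\Lambda$ are any convex domains with disjoint closures and $\Omega$ is bounded, then $\partial P_\Lambda(\Omega)$ is finitely $(n-2)$-rectifiable. Its $\HH^{n-2}$ measure is bounded in terms of $n$, $\diam\Omega$, and $\dist(\Omega,\Lambda)$ alone.

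\medskip
\item{[Theorem \ref{smooth}]} If in addition both domains are $C^{k+1}$, $k\ge1$, and $\Omega$ is uniformly convex, then $\partial P_\Lambda(\Omega)$ is a $C^k$ submanifold of dimension $n-2$.
\end{itemize}
\medskip

Let us compare the two proofs of rectifiability. In \cite{IN}, one subtracts a quadratic from a chart of $\partial\Lambda$ and applies the theory of illumination shadows to the resulting function. This gives a Lipschitz barrier for $P_\Lambda(\Omega)$, and hence an exterior cone in that chart. The argument then passes to the proof of \cite[Proposition 4.1]{I}, where the $C^{1,1}$ regularity is used to carry cones from one chart to another before a covering lemma is applied.

We keep two ideas from \cite{I, IN}. At a point $y\in\partial P_\Lambda(\Omega)$ there is a normal ray $y+tN$ which lies in a supporting hyperplane of $\Omega$; and rectifiability should come from a cone condition. What is different is that we look for the cone at
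$$z=y+\delta N,\qquad \delta=\dist(\Omega,\Lambda),$$
rather than at $y$. The point $z$ is a convex combination of $y$ and a point of $\overline\Omega$, and the latter carries a definite weight. Since $P_\Lambda$ is $1$-Lipschitz, this gives the cone condition at once (Lemma \ref{two}), and $P_\Lambda$ also takes the conclusion back to $\partial\Lambda$. There are no charts or barriers, and so the regularity of $\Lambda$ never enters. The use of parallel surfaces to handle the normals of a nonsmooth set is classical, see \cite{Fe, Sch}. So is our last step, in which a cone condition is used to invert a linear projection, cf. \cite[Lemma 15.13]{Mat}.

\subsection{Shadows and partial transport}
When only a prescribed part of a mass on $\Omega$ is moved to $\Lambda$ at least quadratic cost, free boundaries separate the active regions from the rest. The transport map is the gradient of a solution of a Monge-Amp\`ere equation. For strictly convex domains separated by a hyperplane, Caffarelli and McCann \cite{CM} proved that the free boundaries are $C^{1,\alpha}_{loc}$ off a singular set contained in the fixed boundary. Overlapping domains were treated by Figalli \cite{Fi} and Indrei \cite{I}, and higher regularity by Chen, Liu, and Wang \cite{CLW}. Indrei split the singular set into three parts, one of which is governed by a projection shadow. In \S\ref{app} we apply Theorem \ref{main} to that part and recover \cite[Theorem 4.3]{IN}. As in \cite{IN}, this application quotes transport theory from \cite{Fi, I}, which we do not claim to simplify. No result of \cite{IN} is used in any of our proofs.

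\section{Shadows cast by parallel light}\label{ill}

For a convex domain $\Lambda$ and a unit vector $u$, the shadow $S_u$ consists of the points of $\partial\Lambda$ having an outer normal $v$ with $\langle v,u\rangle>0$. Locally, $\Lambda$ is the region below the graph of a concave function $\phi$. We call a $C^1$ domain uniformly convex if these functions satisfy
$$\langle\nabla\phi(a)-\nabla\phi(b),a-b\rangle\le-\kappa|a-b|^2$$
for some $\kappa>0$.

\begin{theorem}\label{illum}
If $\Lambda$ is strictly convex, then in such a chart $\partial S_u$ is locally the graph of a continuous function $\gamma$ of $n-2$ variables. If $\Lambda$ is uniformly convex and $C^{1,\alpha}$, $\alpha\in(0,1]$, then $\gamma$ is $C^{0,\alpha}$. If $\Lambda$ is uniformly convex and $C^{k+1}$, $k\ge1$, then $\gamma$ is $C^k$.
\end{theorem}

\begin{proof}
Center the chart at a point of $\partial S_u$ and write $u=(u',u_n)$. The outer normals are the positive multiples of $(-w,1)$, with $w$ a supergradient of $\phi$. Thus $u'\ne0$, for otherwise $S_u$ would contain all of the chart or none of it. Rotate so that $u'=|u'|e_{n-1}$, and for $(p,s)\in\RR^{n-2}\times\RR$ put
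$$\psi(p,s):=\phi(p,s)-\frac{u_n}{|u'|}\,s.$$
Then $(p,s)$ represents a point of $S_u$ exactly when $\psi$ has a supergradient $w$ there with $w_{n-1}<0$.

Fix a small $r>0$. For $|p|\le r$, let $\gamma(p)$ maximize $\psi(p,\cdot)$ on $[-r,r]$. The maximizer is unique by strict concavity, and therefore continuous in $p$. If $|s|\le r$, $s\ne\gamma(p)$, and $w$ is a supergradient of $\psi$ at $(p,s)$, then
$$0<\psi(p,\gamma(p))-\psi(p,s)\le w_{n-1}\,(\gamma(p)-s).$$
So the points above the graph of $\gamma$ are in the shadow, and those below it are not. Hence $\gamma(0)=0$, and near the origin $\partial S_u$ is this graph.

If $\Lambda$ is $C^1$, then $\partial_s\psi(p,\gamma(p))=0$ for small $p$, and we finish essentially as in \cite{IN}. In the uniformly convex $C^{1,\alpha}$ case,
\begin{align*}
\kappa|\gamma(p)-\gamma(q)|&\le|\partial_s\psi(p,\gamma(q))-\partial_s\psi(p,\gamma(p))|\\
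&=|\partial_s\psi(p,\gamma(q))-\partial_s\psi(q,\gamma(q))|\le C|p-q|^\alpha.
\end{align*}
In the $C^{k+1}$ case the implicit function theorem applies, since $\partial_s^2\psi\le-\kappa$.
\end{proof}

\section{Shadows cast by the nearest point map}\label{proj}

In this section $\Omega$ and $\Lambda$ are convex domains with disjoint closures, and $\Omega$ is bounded. An outer normal at $y\in\partial\Lambda$ is a vector $v\ne0$ with $\langle v,w-y\rangle\le0$ for all $w\in\overline\Lambda$. It generates the \emph{normal ray} $\{y+tv:t\ge0\}$, whose \emph{foot} is $y$. We use two basic properties of the nearest point map \cite[\S1.2]{Sch}: it is $1$-Lipschitz, and for $x\notin\overline\Lambda$ we have $P_\Lambda(x)=y$ if and only if $x$ lies on a normal ray with foot $y$.

A set $M\subset\RR^n$ is \emph{finitely $(n-2)$-rectifiable} if $M=\bigcup_{i=1}^J f_i(E_i)$, where the sets $E_i\subset\RR^{n-2}$ are bounded and the maps $f_i:E_i\to\RR^n$ are Lipschitz. This property passes to subsets. If $M$ is closed, one may take the $f_i$ defined on $\RR^{n-2}$ and the $E_i$ compact, as in \cite[\S2]{I}: extend $f_i$ and replace $E_i$ by its closure.

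\subsection{General case}
We say that a normal ray \emph{grazes} $\Omega$ if it meets $\overline\Omega$ but not $\Omega$. Let $G\subset\partial\Lambda$ be the set of feet of grazing rays.

\begin{lemma}\label{graze}
$\partial P_\Lambda(\Omega)\subset G$.
\end{lemma}

\begin{proof}
Let $y\in\partial P_\Lambda(\Omega)$. Then $y$ lies in the compact set $P_\Lambda(\overline\Omega)$, so the ray of some normal $v_0$ at $y$ meets $\overline\Omega$. Also, $y$ is a limit of points of $\partial\Lambda\setminus P_\Lambda(\Omega)$, all of whose normal rays miss $\Omega$. A subsequential limit of unit normals at these points is a normal $v_1$ at $y$, and its ray misses $\Omega$ because $\Omega$ is open. If $\Lambda$ is $C^1$, the two rays coincide and we are done.

In general, consider the normals $v_s=(1-s)v_0+sv_1$, $s\in[0,1]$. They are nonzero, since $\langle v_s,w-y\rangle<0$ for $w\in\Lambda$. The values of $s$ whose ray meets $\overline\Omega$, and those whose ray misses $\Omega$, form two nonempty closed sets covering $[0,1]$. By connectedness, some $s$ belongs to both.
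\end{proof}

Put
$$\delta:=\dist(\Omega,\Lambda)>0,\qquad\theta:=\frac{\delta}{\delta+\diam\Omega}\in(0,1).$$
For each $y\in G$ choose a grazing ray with foot $y$ and unit direction $N$, and a point $x=y+tN\in\overline\Omega$ on it. Since $t=\dist(x,\Lambda)$, we have $\theta\le\delta/t\le1$. Separating the ray from $\Omega$ gives a unit vector $\nu$ such that $\langle\nu,w\rangle\le\langle\nu,y+sN\rangle$ for all $w\in\overline\Omega$ and $s\ge0$. Taking first $w=x$ with $s$ on either side of $t$, and then $s=0$, we get
\begin{equation}\label{support}
\langle\nu,N\rangle=0,\qquad\langle\nu,w-y\rangle\le0\quad\text{for all }w\in\overline\Omega.
\end{equation}
Finally, let $z:=y+\delta N$, so that $y=P_\Lambda(z)$. The objects attached in this way to a point $y_i\in G$ will carry the index $i$.

\begin{lemma}\label{two}
For all $y_1,y_2\in G$,
$$\langle N_1,z_2-z_1\rangle\le0,\qquad\langle\nu_1,z_2-z_1\rangle\le(1-\theta)|z_2-z_1|.$$
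\end{lemma}

\begin{proof}
First,
$$\langle N_1,z_2-z_1\rangle=\langle N_1,y_2-y_1\rangle+\delta\big(\langle N_1,N_2\rangle-1\big)\le0.$$
Next, $z_2=(1-\lambda)y_2+\lambda x_2$ with $\lambda=\delta/t_2\in[\theta,1]$. By \eqref{support}, and because $P_\Lambda$ is $1$-Lipschitz,
\begin{align*}
\langle\nu_1,z_2-z_1\rangle=\langle\nu_1,z_2-y_1\rangle
&=(1-\lambda)\langle\nu_1,y_2-y_1\rangle+\lambda\langle\nu_1,x_2-y_1\rangle\\
&\le(1-\theta)|y_2-y_1|\le(1-\theta)|z_2-z_1|.\qedhere
\end{align*}
\end{proof}

\begin{theorem}\label{main}
Let $\Omega,\Lambda\subset\RR^n$ be convex domains with $\Omega$ bounded and $\overline\Omega\cap\overline\Lambda=\emptyset$. Then $G$ and its subset $\partial P_\Lambda(\Omega)$ are finitely $(n-2)$-rectifiable. Their $\HH^{n-2}$ measure is at most a constant depending only on $n$, $\diam\Omega$, and $\dist(\Omega,\Lambda)$.
\end{theorem}

\begin{proof}
The set of orthonormal pairs in $\RR^n$ is compact. Hence $G$ is a union of at most $J(n,\theta)$ sets of the form
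$$G_{a,b}:=\{y\in G:\ |N-a|\le\theta/4,\ |\nu-b|\le\theta/4\},$$
with $(a,b)$ orthonormal. Fix one of them, and let $\pi$ be the orthogonal projection onto $\{a,b\}^\perp\cong\RR^{n-2}$. Let $y_1,y_2\in G_{a,b}$ and $h:=z_2-z_1$. Lemma \ref{two}, applied to both $(y_1,y_2)$ and $(y_2,y_1)$, yields
$$|\langle a,h\rangle|\le\frac\theta4\,|h|,\qquad|\langle b,h\rangle|\le\Big(1-\frac{3\theta}4\Big)|h|.$$
Thus $|\pi h|\ge|h|-|\langle a,h\rangle|-|\langle b,h\rangle|\ge\frac\theta2|h|$, and so
$$|y_2-y_1|\le|z_2-z_1|\le\frac2\theta\,|\pi z_2-\pi z_1|.$$
This says that $\pi z\mapsto y$ is a well-defined $(2/\theta)$-Lipschitz map from a subset of $\RR^{n-2}$ onto $G_{a,b}$. That subset has diameter at most $3\diam\Omega$, since $|z-x|=t-\delta\le\diam\Omega$. Both assertions follow.
\end{proof}

\begin{remark}
The disjointness of the closures cannot be dropped, even in the plane; see \cite[Remark 3.3]{IN}.
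\end{remark}

\subsection{Smooth case}
In \cite{IN}, higher regularity is obtained by computing the rank of a system of $n+3$ equations in $2n+1$ unknowns. Minimizing along each normal ray first leaves a single equation on $\partial\Lambda$.

\begin{theorem}\label{smooth}
In the setting of Theorem \ref{main}, suppose that both domains are $C^{k+1}$, $k\ge1$, and that $\Omega$ is uniformly convex. Then $\partial P_\Lambda(\Omega)$ is a $C^k$ submanifold of dimension $n-2$.
\end{theorem}

\begin{proof}
Let $\rho$ be the Minkowski functional of $\Omega$ about an interior point, so that $\rho$ is convex and $\Omega=\{\rho<1\}$. Near $\partial\Omega$ it is $C^{k+1}$ with $\nabla\rho\ne0$, and $D^2\rho$ is positive definite on the tangent spaces of $\partial\Omega$. Let $N$ be the Gauss map of $\partial\Lambda$, which is $C^k$, and set $H(y,t):=\rho(y+tN(y))$.

Let $y_0\in\partial P_\Lambda(\Omega)$. By Lemma \ref{graze}, the minimum of $H(y_0,\cdot)$ on $[0,\infty)$ equals $1$ and is attained at some $t_0>0$. Hence $\xi:=\nabla\rho(y_0+t_0N(y_0))$ is orthogonal to $N(y_0)$, and so $\partial_t^2H(y_0,t_0)>0$. The function $\partial_tH=\langle\nabla\rho(y+tN),N\rangle$ is $C^k$ near $(y_0,t_0)$. Therefore $\partial_tH(y,t(y))=0$ has a positive $C^k$ solution near $y_0$ with $t(y_0)=t_0$. By convexity in $t$, the $C^k$ function $\mu(y):=H(y,t(y))$ is the minimum of $\rho$ on the normal ray at $y$. Thus $P_\Lambda(\Omega)=\{\mu<1\}$ near $y_0$. Finally, $\xi$ is tangent to $\partial\Lambda$ at $y_0$, and $dN\ge0$ by convexity, so
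$$d\mu_{y_0}(\xi)=|\xi|^2+t_0\langle\xi,dN_{y_0}(\xi)\rangle>0.$$
Near $y_0$, then, $\partial P_\Lambda(\Omega)$ is the regular level set $\{\mu=1\}$.
\end{proof}

\section{The singular set in the partial transport problem}\label{app}

Let $\Omega$ and $\Lambda$ be bounded strictly convex domains with disjoint closures, with $\Lambda$ of class $C^{1,1}$. Let $f$ and $g$ be densities on $\Omega$ and $\Lambda$ which are bounded away from zero and infinity. We consider the optimal transport of a mass $0<m\le\min\{\|f\|_{L^1},\|g\|_{L^1}\}$ from $f$ to $g$, with quadratic cost.

\subsection{The three parts of the singular set}
We recall the description of the solution from \cite[Remarks 3.2 \& 3.3, Theorem 4.10]{Fi}; see also \cite[\S2]{I}. The transport map is $\tau=\nabla\tilde\Psi_m$, where $\tilde\Psi_m\in C^1(\RR^n)$ is convex. The active regions are $W:=U_m\cap\Omega$ and $V_m\cap\Lambda$, and $\tau:\overline W\to\overline{V_m\cap\Lambda}$ is a homeomorphism, whose inverse we denote by $\tau^{-1}$. The open sets $U_m$ and $V_m$ satisfy
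\begin{equation}\label{balls}
U_m=\bigcup_{x\in\overline W}B_{|x-\tau(x)|}(\tau(x)),\qquad V_m=\bigcup_{x\in\overline W}B_{|x-\tau(x)|}(x).
\end{equation}

Following \cite{CM, I}, let $\partial_{nc}U_m$ be the set of points of $\overline W$ at which $W$ is not locally convex. Let $\partial_{nt}\Lambda$ be the set of $y\in\partial\Lambda\cap\overline{\partial V_m\cap\Lambda}$ at which $\tau^{-1}(y)-y$ is an outer normal of $\Lambda$. Write $L(x)$ for the ray from $\tau(x)$ through $x$, and put
\begin{gather*}
S_1:=\{x\in\partial W:\ \tau(x)\in\partial_{nt}\Lambda,\ L(x)\cap\overline W\subset\partial\overline W\},\\
A_1:=S_1\cap\partial U_m,\qquad A_2:=S_1\setminus\partial U_m,\\
S_0:=\tau(\partial_{nc}U_m)\cap\partial V_m\cap\partial\Lambda,\qquad S:=S_0\cup\tau(A_1)\cup\tau(A_2).
\end{gather*}
We quote two results of Indrei, in the form in which they are used in \cite[\S4]{IN}. Neither concerns the size of $\tau(A_2)$.

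\begin{itemize}
\item[(a)] The set $S$ is compact, and away from it the free boundary $\overline{\partial V_m\cap\Lambda}$ is a $C^{1,\alpha}_{loc}$ hypersurface \cite[\S3, in particular Corollary 3.13]{I}.
\item[(b)] The sets $\tau(A_1)$ and $\tau(\partial U_m\cap\partial\Omega)\cap\partial V_m\cap\partial\Lambda$ are $\HH^{n-2}$ $\sigma$-finite. They are $\HH^{n-2}$ finite if $\Omega$ is $C^1$ \cite[Corollary 4.6, Proposition 4.8]{I}.
\end{itemize}

The next lemma takes the place of \cite[Lemmas 4.1 \& 4.2]{IN}. Its first half rests on the known principle that one free boundary is not mapped to the other, cf. \cite[Proposition 4.13]{Fi}; we include the argument.

\begin{lemma}\label{parts}
$S_0\subset\tau(\partial U_m\cap\partial\Omega)$ and $\tau(A_2)\subset G$.
\end{lemma}

\begin{proof}
Let $x\in\partial_{nc}U_m$ with $y:=\tau(x)\in\partial V_m$. Since $W$ is locally convex at the points of $U_m$, we have $x\in\partial U_m$. Suppose that $x\in\Omega$. By \eqref{balls}, $x':=x+\epsilon(y-x)\in W$ for small $\epsilon>0$. The point $y':=\tau(x')$ differs from $y$, and the monotonicity of $\tau$ gives $\langle y'-y,y-x'\rangle\ge0$. Hence $|y-x'|<|y'-x'|$, and \eqref{balls} puts $y$ in the open set $V_m$, a contradiction. So $x\in\partial\Omega$.

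Now let $x\in A_2$, so that $x\in U_m\cap\overline\Omega$. Since $\tau(x)\in\partial_{nt}\Lambda$, the ray $L(x)$ is a normal ray with foot $\tau(x)$, and it meets $\overline\Omega$ at $x$. If it contained a point $w\in\Omega$, then $x+\epsilon(w-x)$ would lie in $L(x)\cap W$ for small $\epsilon>0$. As $W$ is open, this contradicts $x\in S_1$. Thus $L(x)$ grazes $\Omega$.
\end{proof}

\begin{theorem}\label{sing}
Under the assumptions of this section, $\overline{\partial V_m\cap\Lambda}$ is a $C^{1,\alpha}_{loc}$ hypersurface off the compact set $S$. This set is $\HH^{n-2}$ $\sigma$-finite, and $\HH^{n-2}(S)<\infty$ if $\Omega$ is $C^1$. If both domains are $C^{k+1}$, $k\ge1$, and $\Omega$ is uniformly convex, then $\tau(A_2)$ lies in a $C^k$ submanifold of dimension $n-2$.
\end{theorem}

\begin{proof}
The first two assertions follow from (a), (b), Lemma \ref{parts}, and Theorem \ref{main}. For the last, note that a point of $G$ has only one normal ray, since $\Lambda$ is $C^1$. Hence
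$$G\subset P_\Lambda(\overline\Omega)\setminus P_\Lambda(\Omega)\subset\partial P_\Lambda(\Omega),$$
and Theorem \ref{smooth} applies.
\end{proof}

\end{document}
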